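\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\h}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\su}{\mathsf u}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\one}{\mathbf 1}
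\newcommand{\les}{\lesssim}
\newcommand{\ed}{\varepsilon_\delta}
\newcommand{\np}[1]{\|#1\|_\Pi}

\begin{document}

\title[A Time-Uniform Diffusion Limit for SOL-HMC]{A Time-Uniform Diffusion Limit for the Function Space SOL-HMC Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SOL-HMC algorithm of Ottobre, Pillai, Pinski and Stuart, a non-reversible Metropolis-adjusted sampler on Hilbert space. These authors showed that, as the step $\delta$ tends to zero, the algorithm converges weakly to a second order Langevin diffusion on bounded time intervals. We prove that the convergence is of first order and is uniform over all times. In dimension $N\le\infty$, from any deterministic initial condition, the bounded Lipschitz error on a time window of fixed length is $\mathcal O(\delta\log(1+N\wedge\delta^{-1}))$, wherever the window is placed and with a constant independent of $N$. From an initial law with square integrable density, the error in the one-time marginals is $\mathcal O(\delta)$. The order $\delta$ cannot be improved. The potential need only be non-negative with Lipschitz derivative; no convexity, dissipativity or Poincar\'e inequality is assumed.
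\end{abstract}

\maketitle

\section{Introduction}

A diffusion limit describes a Markov chain Monte Carlo (MCMC) method by identifying the stochastic differential equation which it follows when its step is small. We consider such a limit for targets on a Hilbert space which are absolutely continuous with respect to a Gaussian, as are many Bayesian posteriors. Ottobre, Pillai, Pinski and Stuart \cite{OPPS} combined the generalized Hybrid Monte Carlo (HMC) method of \cite{Hor} with the integrator of \cite{BPSS} to obtain a non-reversible sampler for these targets, called SOL-HMC. Their main result \cite[Theorem 5.1]{OPPS} is that, on each bounded time interval, the chain converges weakly to the second order Langevin (SOL) diffusion as the step $\delta$ tends to zero. It gives no rate, and it does not cover times which grow as $\delta$ decreases. We prove a first order rate which holds uniformly over all times. The argument rests on two observations:
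\begin{enumerate}
\item an evolution which preserves the target exactly dissipates only a finite amount of energy, however slowly it mixes;
\item the error made in one step is controlled by a product of two dissipation terms, one for the chain and one for the diffusion.
\end{enumerate}
The Cauchy--Schwarz inequality then sums the local errors without reference to the elapsed time.

In finite dimensions, rates on bounded time intervals for Metropolized Langevin integrators were obtained by Bou-Rabee and Vanden-Eijnden \cite{BV}; see also \cite{FS}. Time-uniform error bounds are usually found by summing local errors against the decay of the semigroup, and this requires the decay to be integrable in time. General forms of the argument are given in \cite{CDO,SS}. For unadjusted discretizations of the SOL equation, long-time bounds are known under strong convexity \cite{Sch}, under convexity or dissipativity at infinity \cite{SW,LWY}, and under a logarithmic Sobolev inequality \cite{CDMS}. For adjusted discretizations, mixing time bounds are proved in \cite{BO,BR} for strongly log-concave targets on $\mathbb R^N$. On Hilbert space, dimension-free mixing is known for HMC with exact Hamiltonian flow \cite{BE,GM} and for the reversible pCN method \cite{HSV}, under conditions which provide a Lyapunov function. Several of these papers give explicit dependence on the condition number, which we do not attempt. We know of no earlier time-uniform diffusion limit for an adjusted kinetic sampler on Hilbert space. Nor do we know of a time-uniform first order bound, even for $N=1$, which covers potentials with wells of unbounded depth.

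We borrow several ideas. The energy functional is that of Villani \cite{Vil}, with the time weights of H\'erau \cite{Her}; discrete versions for generalized HMC without rejections appear in \cite{Mon,CDMS}. Pairing two square integrable quantities in Duhamel's formula is the mechanism of Kato's smooth perturbation theory \cite{Kato}. Weak Poincar\'e inequalities are due to \cite{RW} and were applied to kinetic equations in \cite{GW}. Steering a process by a shift of its noise is the generalized coupling method \cite{HMS}, used for numerical schemes in \cite{HT}.

The targets to which our results apply are those of \cite{OPPS}. Given $\pi_0=\mathrm N(0,\cC)$ on a Hilbert space $\h$, let
\begin{equation}\label{target}
\frac{d\pi}{d\pi_0}(q)\propto\exp(-\Psi(q)),\qquad \Pi=\pi\otimes\pi_0,\qquad \Pi_0=\pi_0\otimes\pi_0,
\end{equation}
where $\Psi\ge0$ has a Lipschitz derivative. Such a $\pi$ need not satisfy a Poincar\'e inequality.

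Section \ref{sec:alg} recalls the algorithm and Section \ref{sec:prelim} fixes notation and assumptions. Section \ref{sec:spde} collects the facts we need about the diffusion. The main results, Theorems \ref{thm:main} and \ref{thm:L2}, are stated and proved in Section \ref{sec:limit}, with supporting calculations in Appendices A and B. Section \ref{sec:ex} shows that the order $\delta$ is optimal and gives a target not covered by the earlier long-time theory. Section \ref{sec:conc} concludes.

From a technical point of view, the new ingredients all concern the velocity flip which follows a rejection. They are a gradient dissipation estimate for the adjusted chain, a bilinear bound on its local error, and an approximate Lipschitz bound for its transition operators which holds for all times without a Lyapunov function.

\section{The SOL-HMC Algorithm}\label{sec:alg}

Write $x=(q,v)$ for position and velocity, and let $\Gamma$ be a friction operator. The limiting process $z(t)=(q(t),v(t))$ solves
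\begin{equation}\label{sol}
dq=v\,dt,\qquad dv=-\big(q+\cC D\Psi(q)+\Gamma v\big)\,dt+\sqrt{2\Gamma\cC}\,dW,
\end{equation}
with $W$ a cylindrical Wiener process. The algorithm is built from the maps
\begin{gather*}
\Theta_t(q,v)=(q,v-t\,\cC D\Psi(q)),\qquad \sR_t(q,v)=(q\cos t+v\sin t,\ v\cos t-q\sin t),\\
\chi_t=\Theta_{t/2}\circ\sR_t\circ\Theta_{t/2},\qquad S(q,v)=(q,-v).
\end{gather*}
With $(q,w)=\Theta_{t/2}x$ and $(q_*,w_*)=\sR_t(q,w)$, the energy error of $\chi_t$ is
\begin{equation}\label{Delta}
\begin{split}
\Delta_t(x)={}&\Psi(q_*)-\Psi(q)-\frac t2\big(\langle D\Psi(q),w\rangle+\langle D\Psi(q_*),w_*\rangle\big)\\
&+\frac{t^2}8\big(\|\cC^{1/2}D\Psi(q_*)\|_{\h}^2-\|\cC^{1/2}D\Psi(q)\|_{\h}^2\big).
\end{split}
\end{equation}
In finite dimensions $\Delta_t=H\circ\chi_t-H$, where $H$ is the Hamiltonian, so that $\Pi\propto e^{-H}dx$. Put $\chi=\chi_\delta$, $\sR=\sR_\delta$ and $\alpha=1\wedge e^{-\Delta_\delta}$. Given $x^k=(q^k,v^k)$, one step is as follows.
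\begin{enumerate}
\item Draw independent $\xi^k\sim\mathrm N(0,\cC(I-e^{-2\delta\Gamma}))$ and $\su^k\sim\mathrm{Unif}(0,1)$.
\item Set $x'=(q^k,e^{-\delta\Gamma}v^k+\xi^k)$.
\item Set $x^{k+1}=\chi(x')$ if $\su^k\le\alpha(x')$, and $x^{k+1}=Sx'$ otherwise.
\end{enumerate}
This is the chain of \cite[Section 5]{OPPS}, where $\Gamma$ is called $\Gamma_2$. We denote its transition operator by $P$, and the semigroup of \eqref{sol} by $\cT_t$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\{\varphi_j\}$ be an orthonormal basis of $\h$ with $\cC\varphi_j=\lambda_j^2\varphi_j$, and let $\h^r$ have norm $\|q\|_r^2=\sum_jj^{2r}\langle q,\varphi_j\rangle^2$. The state space is $\h^s\times\h^s$, with $s$ fixed below. We write $\|\cdot\|$ for the norm of $\h^s$ and of $\h^s\times\h^s$, and give finite sequences of states the maximum norm. On each of these spaces $\BL$ is the set of functions bounded by one with Lipschitz constant at most one. For random variables $X,Y$ we use the distance between laws
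\[
d(X,Y)=\sup_{F\in\BL}|\EE F(X)-\EE F(Y)|,
\]
which metrizes weak convergence. The norm and inner product of $L^2(\Pi)$ are $\np{\cdot}$ and $(\cdot,\cdot)_\Pi$.

\subsection{Assumptions}
The following are in force throughout.

\begin{assumptions}\label{ass}\
\begin{enumerate}
\item {\bf Covariance:} $\lambda_j\asymp j^{-\kappa}$ with $\kappa>1/2$, and $0\le s<\kappa-1/2$.
\item {\bf Potential:} $\Psi:\h^s\to[0,\infty)$ is differentiable and
$\|D\Psi(q)-D\Psi(q')\|_{-s}\le L\|q-q'\|_s$.
\item {\bf Friction:} $\Gamma\varphi_j=\gamma_j\varphi_j$ with $0<\gamma_-\le\gamma_j\le\gamma_+<\infty$.
\end{enumerate}
\end{assumptions}

The first two follow from \cite[Assumptions 3.1]{OPPS}. In that paper the friction is symmetric, bounded and commutes with $\cC$. We add the lower bound $\gamma_-$, which holds for the choice $\Gamma=I$ used there in computations.

For $N<\infty$, the \emph{problem in dimension $N$} is obtained by restricting $\cC$, $\Gamma$ and $\Psi$ to the span of $\varphi_1,\dots,\varphi_N$. The original problem is the case $N=\infty$. Positive constants $C,c$, and those implied by $\les$ and $\asymp$, depend only on $\Psi(0)$ and the constants in Assumptions \ref{ass}. They never depend on $N$, $\delta$, time or the initial condition. The symbol $\ed$ stands for any quantity bounded by $Ce^{-c/\delta}$.

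\subsection{Reduction to finite dimensions}\label{sec:red}
It suffices to prove Theorems \ref{thm:main} and \ref{thm:L2} and Corollary \ref{cor} when $N<\infty$ and $\Psi$ is smooth, with bounded derivatives of every order at least two. Indeed, restriction and mollification preserve Assumptions \ref{ass}. Drive all the approximations with the same noises and uniforms, from the projected initial condition. The diffusions converge by Gronwall's inequality. For fixed $\delta$ and $k$ the states $x^k$ converge almost surely, by induction, because $\chi$ and $\alpha$ converge along convergent sequences and $\su^k\ne\alpha(x')$ almost surely. The densities \eqref{target} converge pointwise and boundedly. Hence the bounds pass to the limit, with Fatou's lemma used for the $L^2(\Pi)$ bound.

In all proofs we work in this smooth setting and use the coordinates $q_j=\langle q,\varphi_j\rangle/\lambda_j$ and $v_j=\langle v,\varphi_j\rangle/\lambda_j$. Then $\cC$ becomes the identity, $\cC D\Psi$ becomes $b=\nabla\Psi$, and $H=\frac12|x|^2+\Psi(q)$. Here $|\cdot|$ is the Euclidean norm, or the Hilbert--Schmidt norm for matrices. With $\Lambda=\operatorname{diag}(j^s\lambda_j)$ we have $\|q\|=|\Lambda q|$, and the dual norm is $\|q\|_*=|\Lambda^{-1}q|$. Thus
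\begin{equation}\label{basic}
\begin{gathered}
\operatorname{tr}\Lambda^2\les1,\qquad \|q\|\les|q|\les\|q\|_*,\qquad \|b(q)-b(q')\|_*\le L\|q-q'\|,\\
\|b(q)\|_*\les1+\|q\|,\qquad 0\le\Psi(q)\les1+\|q\|^2 .
\end{gathered}
\end{equation}
In particular $\nabla^2\Psi$ has bounded operator norm. Also $\int e^{-\Psi}d\Pi_0\ge c$, so $\int e^{c\|x\|^2}d\Pi\le C$.

The generator of \eqref{sol} is $\cL=\cL_H+\cL_O$, where
\[
\cL_H=\nabla_v^*\nabla_q-\nabla_q^*\nabla_v,\qquad \cL_O=-\nabla_v^*\Gamma\nabla_v,
\]
and adjoints are taken in $L^2(\Pi)$. Let $\Phi_t$ be the Hamiltonian flow, and set $U_tu=u\circ\Phi_t$, $O_t=e^{t\cL_O}$, $U=U_\delta$, $O=O_\delta$ and $Su=u\circ S$. Then
\[
P=OK,\qquad Ku=\alpha\,(u\circ\chi)+(1-\alpha)\,Su.
\]
All these Markov operators preserve $\Pi$, and
\begin{equation}\label{adj}
O_t^*=O_t,\qquad U_t^*=U_{-t}=SU_tS,\qquad \cT_t^*=S\cT_tS,\qquad K^*=SKS.
\end{equation}
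The last identity holds because $KS$ is the Metropolis kernel of the volume-preserving involution $S\circ\chi$, and is therefore self-adjoint. We also use
\begin{equation}\label{comm}
\nabla Ou=\sE\,O\nabla u,\qquad \sE=\operatorname{diag}(I,e^{-\delta\Gamma}).
\end{equation}

The \emph{dissipation} of a function $u$ is
\[
\cD(u)^2=\np{\nabla u}^2+\np{\nabla_v\nabla u}^2 .
\]
Let $\WW=\{u\in L^2(\Pi):\cD(u)<\infty\}$. Cutting off and mollifying shows that $C_c^\infty$ is dense in $\WW$, and preserves the bound $|u|\le1$. So inequalities on $\WW$ need only be checked for smooth functions. Put $u^e=\frac12(u+Su)$, $u^o=\frac12(u-Su)$ and $\rho=(1+\|v\|^2)^{1/2}$.

\begin{lemma}\label{lem:ibp}
For $u\in\WW$ we have $\np{\rho u^o}\les\np{\nabla_vu}$ and
\[
\np{\rho^2u^o}+\np{\rho\nabla u}+\np{\cL_Hu}+\np{\cL_Ou}\les\cD(u).
\]
\end{lemma}
The proof is in Appendix B.

\section{SPDE Theory}\label{sec:spde}

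Well-posedness of \eqref{sol} and invariance of $\Pi$ are established in \cite[Section 4]{OPPS}. Here we record estimates which are uniform in time. Write $\iota w=(0,w)$ and $\sA(q,v)=(v,-q-\Gamma v)$, so that
\[
dz=(\sA z-\iota b(q))\,dt+\iota\sqrt{2\Gamma}\,dW.
\]
Let $[m]^2=\|m\|^2+2\epsilon\,\Lambda m_q\cdot\Lambda m_v$. Along $\dot m=\sA m$, mode $j$ contributes to $\frac d{dt}[m]^2$ the amount
\[
\Lambda_j^2\big(-2\gamma_jm_{v,j}^2+2\epsilon(m_{v,j}^2-m_{q,j}^2-\gamma_jm_{q,j}m_{v,j})\big).
\]
Also $\sR\sE=e^{\delta\sA}+\mathcal O(\delta^2)$ in each mode. Hence, for a small fixed $\epsilon>0$ and small $\delta$,
\begin{equation}\label{twist}
[m]\asymp\|m\|,\qquad [e^{t\sA}m]\le e^{-ct}[m],\qquad [\sR\sE m]\le(1-c\delta)[m].
\end{equation}

The next two lemmas are proved in Appendix A. Throughout, $M=1+\|x_0\|$.

\begin{lemma}\label{lem:warm}\
\begin{enumerate}
\item If $F\in\BL$, then $x\mapsto\EE_xF(z(0),z(\delta),\dots,z(l\delta))$ has Lipschitz constant at most $C$, for every $l$. In particular $\cT_tf/C\in\BL$ for $f\in\BL$ and $t\ge0$.
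\item If $z(0)=x_0$, there is a process $y(t)$, with law $g_t\Pi$, such that
\[
\np{g_t}\le e^{CM^2},\qquad\|z(t)-y(t)\|\le CMe^{-ct},
\]
and $y(t)=z(t)$ for $t\ge C\log(1+N)$. Moreover $\sup_t\EE\|z(t)\|^2\les M^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diss}
For $g\in C_b^\infty$,
\begin{equation}\label{dissT}
\int_1^\infty\cD(\cT_tg)^2\,dt\les\np g^2,\qquad\sup_{t\ge2}\np{\cL\cT_tg}\les\np g .
\end{equation}
There is a constant $\nu>0$ such that, whenever $|f|\le1$,
\begin{equation}\label{poly}
\np{\cT_tf-\Pi(f)}\les(1+t)^{-\nu}.
\end{equation}
\end{lemma}

The exponent $\nu$ may be very small, so \eqref{poly} cannot be used to sum local errors. It serves only to dispose of times beyond a large power of $1/\delta$.

\section{Diffusion Limit of the Algorithm}\label{sec:limit}

\begin{theorem}[Time-uniform diffusion limit]\label{thm:main}
Let Assumptions \ref{ass} hold, and let $N\in\mathbb N\cup\{\infty\}$ and $\delta\in(0,1]$. Start the chain and the diffusion in dimension $N$ from the same point $x_0$. Then, for every integer $l\ge0$,
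\[
\sup_{n\ge0}\,d\Big((x^k)_{k=n}^{n+l},\,(z(k\delta))_{k=n}^{n+l}\Big)\le Ce^{C\|x_0\|^2}\,\delta\,\big(l\delta+\log(1+N\wedge\delta^{-1})\big).
\]
\end{theorem}

\begin{theorem}\label{thm:L2}
Let Assumptions \ref{ass} hold, and let $N\in\mathbb N\cup\{\infty\}$ and $\delta\in(0,1]$. For every $f\in\BL$,
\[
\sup_{n\ge0}\np{P^nf-\cT_{n\delta}f}\le C\delta.
\]
In particular, if $x^0$ and $z(0)$ have law $g\Pi$, then $\sup_nd(x^n,z(n\delta))\le C\delta\np g$.
\end{theorem}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main}, if $x^\infty$ has law $\Pi$, then
\[
d(x^n,x^\infty)\le Ce^{C\|x_0\|^2}\big((1+n\delta)^{-\nu}+\delta\log(1+\delta^{-1})\big).
\]
\end{cor}

\begin{remark}
Take $n=0$, $N=\infty$ and $l=\lceil T/\delta\rceil$ in Theorem \ref{thm:main}. Linear interpolation does not increase the maximum norm, and the interpolant of $z$ converges uniformly to $z$ on $[0,T]$. We therefore recover the weak convergence in $C([0,T];\h^s\times\h^s)$ of \cite[Theorem 5.1]{OPPS}. The corollary shows that any prescribed accuracy is reached in a number of steps independent of $N$.
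\end{remark}

The three statements are trivial when $\delta$ is bounded below, so we assume from now on that $\delta$ is smaller than a suitable constant. They follow from four propositions, stated in the setting of Section \ref{sec:red}. The first two express the observations made in the introduction.

\begin{prop}[Dissipation of the chain]\label{prop:diss}
For $f\in\BL$ there are $u_1,u_2,\ldots\in\WW$ with $|u_j|\le1$ such that, for all $j,n\ge1$,
\[
\np{P^jf-u_j}\le j\ed,\qquad\delta\sum_{i=1}^n\cD(u_i)^2\le C+n\ed .
\]
\end{prop}

\begin{prop}[Local error]\label{prop:local}
For $g,u\in\WW$ with $|u|\le1$,
\[
|(g,(P-\cT_\delta)u)_\Pi|\le C\delta^2\,\cD(g)\,\cD(u)+\ed\np g .
\]
\end{prop}

\begin{prop}[Finite horizon]\label{prop:finite}
If $x^0=z(0)=x_0$, then for every $n$,
\[
d\big((x^k)_{k=0}^n,(z(k\delta))_{k=0}^n\big)\les M^2\delta(1+n\delta).
\]
\end{prop}

\begin{prop}[Lipschitz envelope]\label{prop:env}
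Let $f\in\BL$, $n\ge0$ and $\phi=P^nf$. There is a function $\tilde\phi$ with $\tilde\phi/C\in\BL$ such that $\phi\le\tilde\phi$ everywhere and $\np{\tilde\phi-\phi}\les\delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Set $e_n=P^nf-\cT_{n\delta}f$, $n_0=\lceil2/\delta\rceil$ and $n_1=n_0+\lceil\delta^{-1-1/\nu}\rceil$. For $n\le n_0$, square the bound of Proposition \ref{prop:finite} and integrate in $x_0$.

Next let $n=n_0+k\le n_1$ with $k\ge1$, and put $\phi=P^kf$. Then
\[
e_n=(P^{n_0}-\cT_{n_0\delta})\phi+\cT_{n_0\delta}e_k.
\]
The first term has norm $\les\delta$: replace $\phi$ by the function $\tilde\phi$ of Proposition \ref{prop:env} and apply Proposition \ref{prop:finite}. For the second term, take $g\in C_c^\infty$ with $\np g\le1$ and put $g_t=\cT_t^*g$. By \eqref{adj}, the bounds \eqref{dissT} apply to $g_t$. Averaging over $r$, we find $r\in[n_0\delta,(n_0+1)\delta]$ such that
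\[
\delta\sum_{i\ge0}\cD(g_{r+i\delta})^2\les1 .
\]
Moreover $\np{g_r-g_{n_0\delta}}\les\delta$ and $|e_k|\le2$, so it suffices to bound
\[
(g_r,e_k)_\Pi=\sum_{j=0}^{k-1}\big(g_{r+(k-1-j)\delta},(P-\cT_\delta)P^jf\big)_\Pi .
\]
The term $j=0$ is $\mathcal O(\delta)$ by Proposition \ref{prop:finite}. In the others, replace $P^jf$ by the function $u_j$ of Proposition \ref{prop:diss} and use Proposition \ref{prop:local}. The Cauchy--Schwarz inequality gives
\[
|(g_r,e_k)_\Pi|\les\delta+\delta^2\sum_{j=1}^{k-1}\cD(g_{r+(k-1-j)\delta})\cD(u_j)+k^2\ed\les\delta+\delta(1+k\ed)^{1/2}+k^2\ed .
\]
Since $k$ is at most a fixed power of $1/\delta$, this is $\les\delta$. Thus $\np{e_n}\les\delta$ for $n\le n_1$.

Finally let $n>n_1$. Both $P$ and $\cT_t$ are contractions of $L^2(\Pi)$ which fix constants. Hence, by \eqref{poly},
\[
\np{e_n}\le\np{P^{n_1}f-\Pi(f)}+\np{\cT_{n_1\delta}f-\Pi(f)}\le\np{e_{n_1}}+2\np{\cT_{n_1\delta}f-\Pi(f)}\les\delta.\qedhere
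\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $l=0$ and $f\in\BL$. By Lemma \ref{lem:warm} there is an integer $n_0$ with $n_0\delta\les\log(1+N\wedge\delta^{-1})$ and $\|z(n_0\delta)-y(n_0\delta)\|\les M\delta$. Let $g\Pi$ be the law of $y(n_0\delta)$. For $n\le n_0$, Proposition \ref{prop:finite} applies. For $n>n_0$, let $\phi=P^{n-n_0}f$, let $\tilde\phi$ be its envelope, and put $\mathsf e=e^{CM^2}\delta\log(1+N\wedge\delta^{-1})$. Then
\begin{align*}
P^nf(x_0)\le P^{n_0}\tilde\phi(x_0)&\le\cT_{n_0\delta}\tilde\phi(x_0)+C\mathsf e&&\text{(Proposition \ref{prop:finite})}\\
&\le(g,\tilde\phi)_\Pi+C\mathsf e&&\text{(Lemma \ref{lem:warm}(2))}\\
&\le(g,\cT_{(n-n_0)\delta}f)_\Pi+C\mathsf e&&\text{(Proposition \ref{prop:env}, Theorem \ref{thm:L2})}\\
&\le\cT_{n\delta}f(x_0)+C\mathsf e&&\text{(Lemma \ref{lem:warm}).}
\end{align*}
Applying this also to $-f$ proves the case $l=0$.

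For general $l$ we may assume $\delta(1+l\delta)\le1$. Given $F\in\BL$, put $f(x)=\EE_xF(z(0),\dots,z(l\delta))$. By Proposition \ref{prop:finite},
\[
|\EE_xF(x^0,\dots,x^l)-f(x)|\le\psi(x):=2\wedge C\delta(1+l\delta)(1+\|x\|^2).
\]
Both $f/C$ and $\psi/C$ belong to $\BL$. By the Markov property, the error is at most
\[
|\EE f(x^n)-\EE f(z(n\delta))|+\EE\psi(x^n)\les\mathsf e+\EE\psi(z(n\delta))\les\mathsf e+M^2\delta(1+l\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $f\in\BL$, Lemma \ref{lem:warm} gives
\[
|\cT_{2t}f(x_0)-\Pi(f)|\le e^{CM^2}\np{\cT_tf-\Pi(f)}+CMe^{-ct}.
\]
Combine this with \eqref{poly} and Theorem \ref{thm:main}.
\end{proof}

It remains to prove the four propositions.

\subsection{Preliminary Estimates}
Introduce the weight and the ball
\[
\omega(x)=1+\|v\|+\delta\|q\|,\qquad\sB=\{x:\|x\|\le\delta^{-1/2}\}.
\]
On $\sB$ we have $\omega\les\rho\les\delta^{-1/2}$, and $\int_{\sB^c}\omega^2d\Pi\le\ed$. The factor $\delta$ in front of $\|q\|$ is essential. Lemma \ref{lem:ibp} absorbs weights in $v$, and there is no analogue for weights in $q$. Let $X_H=(v,-q-b(q))$ be the Hamiltonian vector field.

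\begin{lemma}\label{lem:step}
For $0\le t\le\delta$ we have $\omega\circ\Theta_{\pm t/2}\asymp\omega$ and
\begin{equation}\label{steps}
|\Delta_t|\les\delta^2\omega^2,\qquad|\nabla\Delta_\delta\cdot\eta|\les\delta\omega\|\eta\|,\qquad|\partial_t\chi_t-X_H\circ\chi_t|\les\delta\omega .
\end{equation}
In particular $1-\alpha\les\delta^2\omega^2$, and $|\nabla\alpha|\les\delta\omega$ almost everywhere.
\end{lemma}
The proof is in Appendix B.

\begin{lemma}\label{lem:KU}
For $u\in\WW$,
\[
\np{Uu-u}+\np{\one_\sB(u\circ\chi-u)}\les\delta\cD(u),\qquad\np{\one_\sB(K-U)u}\les\delta^2\cD(u).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:ibp} gives $\np{Uu-u}\le\delta\np{\cL_Hu}\les\delta\cD(u)$. For $x\in\sB$ put $y_t=\Phi_{\delta-t}(\chi_tx)$, so that $y_0=\Phi_\delta x$ and $y_\delta=\chi x$. Then
\[
\partial_ty_t=D\Phi_{\delta-t}(\chi_tx)\big(\partial_t\chi_tx-X_H(\chi_tx)\big).
\]
Since $\|y_t-x\|\les\delta(1+\|x\|)\les1$, we have $\omega(x)\les\rho(y_t)$. Hence \eqref{steps} yields
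\[
|u\circ\chi-Uu|(x)\les\delta\int_0^\delta(\rho|\nabla u|)(y_t)\,dt .
\]
The map $x\mapsto y_t$ preserves volume, and it changes $H$ by $\Delta_t$, which is bounded on $\sB$. So a change of variables and Lemma \ref{lem:ibp} give
\[
\np{\one_\sB(u\circ\chi-Uu)}\les\delta^2\np{\rho\nabla u}\les\delta^2\cD(u).
\]
This proves the first claim. For the second, write
\[
(K-U)u=\alpha(u\circ\chi-Uu)-2(1-\alpha)u^o+(1-\alpha)(u-Uu).
\]
On $\sB$ we have $1-\alpha\les\delta^2\rho^2\les\delta$. Use the first of these bounds, with Lemma \ref{lem:ibp}, for the middle term, and the second for the last term.
\end{proof}

\subsection{Analysis of the local error}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We may take $g$ and $u$ smooth. Write $P-\cT_\delta=(OU-\cT_\delta)+O(K-U)$.

\emph{The splitting error.} Differentiating $O_tU_t\cT_{\delta-t}u$ in $t$, with $\tilde g=O_tg$ and $\tilde u=\cT_{\delta-t}u$, gives
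\begin{align*}
(g,(OU-\cT_\delta)u)_\Pi&=\int_0^\delta(\tilde g,(\cL_OU_t-U_t\cL_O)\tilde u)_\Pi\,dt\\
&=\int_0^\delta\Big[(\Gamma\nabla_vU_{-t}\tilde g,\nabla_v\tilde u)_\Pi-(\Gamma\nabla_v\tilde g,\nabla_vU_t\tilde u)_\Pi\Big]dt .
\end{align*}
In operator norm $D\Phi_{\pm t}=I+\mathcal O(t)$, so $\np{\nabla_vU_{\pm t}\phi-U_{\pm t}\nabla_v\phi}\les t\np{\nabla\phi}$ for smooth $\phi$. After $\nabla_v$ is moved past $U_{\pm t}$, the two terms cancel because $U_t^*=U_{-t}$. Next, $\np{\nabla\tilde g}\le\np{\nabla g}$. Also $\np{\nabla\tilde u}\les\np{\nabla u}$, because the stochastic flow of \eqref{sol} has Euclidean Lipschitz constant at most $e^{C\delta}$ up to time $\delta$. The splitting error is therefore $\les\delta^2\cD(g)\cD(u)$.

\emph{The Metropolis error.} By \eqref{comm}, $O$ increases neither $\np\cdot$ nor $\cD$. So it suffices to bound $(g,(K-U)u)_\Pi$. By \eqref{adj} this equals
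\[
(g^o,(K-U)u)_\Pi+(S(K-U)g^e,u^o)_\Pi+(g^e,(K-U)u^e)_\Pi .
\]
Consider the first two terms. Their integrals over $\sB^c$ are at most $2\np g\Pi(\sB^c)^{1/2}$ each, because $|u|\le1$. Their integrals over $\sB=S\sB$ are $\les\delta^2\cD(g)\cD(u)$, by Lemma \ref{lem:KU} and the bounds $\np{g^o}\les\cD(g)$ and $\np{u^o}\les\cD(u)$.

For the third term, \eqref{adj} shows that $K$ and $U$ are symmetric on even functions. Hence
\begin{align*}
(g^e,(I-U)u^e)_\Pi&=\tfrac12(Ug^e-g^e,Uu^e-u^e)_\Pi,\\
(g^e,(I-K)u^e)_\Pi&=\tfrac12\int\alpha\,(g^e\circ\chi-g^e)(u^e\circ\chi-u^e)\,d\Pi .
\end{align*}
By Lemma \ref{lem:KU}, the first expression, and the part of the second over $\sB$, are $\les\delta^2\cD(g)\cD(u)$. The part over $\sB^c$ is at most $\int_{\sB^c}(K|g^e|+|g^e|)\,d\Pi\le\ed\np g$.
\end{proof}

\subsection{Analysis of the dissipation}
For $\eta=(\eta_q,\eta_v)$, and a large constant $\beta$ to be chosen, let
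\[
Q(\eta)=|\eta_q|^2-4\,\eta_q\cdot\eta_v+5|\eta_v|^2\asymp|\eta|^2,\qquad\cE(u)=\beta\np u^2+\int Q(\nabla u)\,d\Pi .
\]

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Let $\zeta(q)=1\wedge(2-\delta^{1/2}\|q\|)_+$ and define
\[
u_0=f,\qquad w_j=\zeta Ku_{j-1},\qquad u_j=Ow_j .
\]
These functions are bounded by one. By induction they are locally Lipschitz, with gradients of polynomial growth. For $j\ge1$ they vanish when $\|q\|\ge2\delta^{-1/2}$. Since
\[
P^jf-u_j=P(P^{j-1}f-u_{j-1})+O\big((1-\zeta)Ku_{j-1}\big),
\]
we have $\np{P^jf-u_j}\le j\Pi(\sB^c)^{1/2}$. Fix $j\ge1$ and write $u=u_j$. In the two steps below, constants do not depend on $\beta$.

\emph{The Ornstein--Uhlenbeck step.} The norm $\np{\nabla_vO_t\phi}$ is non-increasing in $t$. So for $\phi\in L^2(\Pi)$,
\[
\np\phi^2-\np{O\phi}^2=2\int_0^\delta\np{\Gamma^{1/2}\nabla_vO_t\phi}^2dt\ge2\gamma_-\delta\np{\nabla_vO\phi}^2 .
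\]
Apply this to $w_j$, and to the components of $\nabla w_j$ in a basis which diagonalizes $Q$. By \eqref{comm}, $\nabla u=\sE O\nabla w_j$. Hence $u\in\WW$ and $Q(\nabla u)\le Q(O\nabla w_j)+C\delta|\nabla u||\nabla_vu|$. Young's inequality now gives
\begin{equation}\label{Ostep}
\cE(u)\le\cE(w_j)-(2\beta\gamma_--C)\delta\np{\nabla_vu}^2-c\delta\np{\nabla_v\nabla u}^2+\tfrac\delta2\np{\nabla_qu}^2 .
\end{equation}

\emph{The Metropolis step.} We have $\nabla w_{j+1}=\zeta G_1+G_2$, where
\begin{align*}
G_1&=\alpha\,D\chi^T(\nabla u\circ\chi)+(1-\alpha)\,S(\nabla u\circ S),\\
G_2&=\zeta\,(u\circ\chi-u+2u^o)\nabla\alpha+(Ku)\nabla\zeta .
\end{align*}
Multiplying the Jacobians of the three factors of $\chi$ gives
\[
D\chi^T\eta=(\eta_q-\delta\sV\eta_v,\ \eta_v+\delta\eta_q)+\mathcal O(\delta^2|\eta|),\qquad\sV=I+\tfrac12\big(\nabla^2\Psi(q)+\nabla^2\Psi(q_*)\big).
\]
Therefore
\[
Q(D\chi^T\eta)\le\tilde Q(\eta):=Q(\eta)-2\delta|\eta_q|^2+C\delta|\eta_v|^2,
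\]
and trivially $Q(S\eta)\le\tilde Q(\eta)+C|\eta|^2$. By convexity of $Q$,
\[
Q(G_1)\le K[\tilde Q(\nabla u)]+C(1-\alpha)|\nabla u\circ S|^2 .
\]
On the support of $u\circ S$ we have $1-\alpha\les\delta^2\rho^2$. Since $K$ preserves $\Pi$, Lemma \ref{lem:ibp} yields
\[
\int Q(G_1)\,d\Pi\le\int\tilde Q(\nabla u)\,d\Pi+C\delta^2\cD(u)^2 .
\]
In the same way $\np{G_1}\les\np{\nabla u}$.

Outside $\sB$ we have $|G_2|\les\omega$. Inside $\sB$ we have $\nabla\zeta=0$ and $|\nabla\alpha|\les\delta\rho\les\delta^{1/2}$. So Lemmas \ref{lem:ibp} and \ref{lem:KU} give
\[
\np{G_2}\les\delta\np{\nabla_vu}+\delta^{3/2}\cD(u)+\ed .
\]
Now use $Q(\zeta G_1+G_2)\le Q(G_1)+C|G_1||G_2|+C|G_2|^2$, the bound $\np{w_{j+1}}\le\np u$, and Young's inequality. The result is
\begin{equation}\label{Kstep}
\cE(w_{j+1})\le\cE(u)-\delta\np{\nabla_qu}^2+C\delta\np{\nabla_vu}^2+C\delta^{3/2}\cD(u)^2+\ed .
\end{equation}

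Add \eqref{Ostep} and \eqref{Kstep}, and fix $\beta$ large. For small $\delta$ we obtain
\[
\cE(w_{j+1})\le\cE(w_j)-c\delta\,\cD(u_j)^2+\ed .
\]
Since $f\in\BL$, we have $|\nabla w_1|\les\omega$ and so $\cE(w_1)\les1$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Analysis of the noise}
The remaining propositions are proved by shifting the noise. It is convenient to postpone the second half-kick, so we put $X^k=\Theta_{-\delta/2}x^k$. Let $J=\frac12(I+e^{-\delta\Gamma})$ and $\bar\alpha=\alpha\circ\Theta_{-\delta/2}$. Since $\Theta_{-\delta/2}\circ S=S\circ\Theta_{\delta/2}$, one step of the algorithm becomes
\begin{equation}\label{XY}
Y^k=\sE X^k+\iota\big(\xi^k-\delta Jb(q^k)\big),\qquad
X^{k+1}=\begin{cases}\sR Y^k&\text{if }\su^k\le\bar\alpha(Y^k),\\ SY^k&\text{otherwise,}\end{cases}
\end{equation}
where $Y^k=\Theta_{\delta/2}x'$. Thus the force enters only beside the noise, and both outcomes of the test are linear maps. The maps $\Theta_{\pm\delta/2}$ are uniformly Lipschitz for $\|\cdot\|$. By Lemma \ref{lem:step}, if $\|m\|\les1$ then
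\begin{equation}\label{abar}
1-\bar\alpha(Y)\les\delta^2\omega(Y)^2,\qquad|\bar\alpha(Y+m)-\bar\alpha(Y)|\les\delta\omega(Y)\|m\| .
\end{equation}

Let $(\cF_k)$ be a filtration for which $(\xi^k,\su^k)$ is $\cF_{k+1}$-measurable and independent of $\cF_k$.

\begin{lemma}\label{lem:steer}
Let $\hat X^k,\hat Y^k$ follow \eqref{XY} from $\hat X^0=X^0$ with two changes. The noise $\xi^k$ is replaced by $\xi^k+h^k$, where $h^k$ is $\cF_k$-measurable. The threshold $\bar\alpha(\hat Y^k)$ is replaced by $a_k\in[0,1]$, which is measurable with respect to $\cF_k$ and $\xi^k$. Then, for any stopping time $\tau$, the total variation distance between the laws of $(\hat X^k)_{k\le n}$ and $(X^k)_{k\le n}$ is at most
\[
\PP(\tau<n)+C\Big(\frac1\delta\,\EE\sum_{k<n\wedge\tau}|h^k|^2\Big)^{1/2}+\EE\sum_{k<n\wedge\tau}|\bar\alpha(\hat Y^k)-a_k| .
\]
\end{lemma}

\begin{proof}
Feed the unmodified recursion \eqref{XY} with the inputs $(\xi^k+\one_{k<\tau}h^k,\su^k)$. By the chain rule and convexity, the relative entropy of these inputs with respect to the original ones is at most
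\[
\frac12\,\EE\sum_{k<n\wedge\tau}|(I-e^{-2\delta\Gamma})^{-1/2}h^k|^2.
\]
Pinsker's inequality gives the middle term. The output agrees with $\hat X$ up to time $n$ unless either $\tau<n$, or $\su^k$ falls between $a_k$ and $\bar\alpha(\hat Y^k)$ for some $k<n\wedge\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $t_k=k\delta$, and realize the noise as
\[
\xi^k=\int_{t_k}^{t_{k+1}}e^{-(t_{k+1}-r)\Gamma}\sqrt{2\Gamma}\,dW(r).
\]
In Lemma \ref{lem:steer} take $\tau=\infty$, $a_k=1$ and $h^k=\delta J(b(\hat q^k)-b(q(t_k)))$. Then $\hat X$ always accepts and is driven by the force of the diffusion. By variation of constants, $e^k=\hat X^k-z(t_k)$ satisfies
\begin{equation}\label{erec}
e^{k+1}=\sR\sE e^k+\sigma^k+\eta^k,
\end{equation}
where
\begin{align*}
\sigma^k&=(\sR\sE-e^{\delta\sA})z(t_k)+\int_{t_k}^{t_{k+1}}\big(e^{(t_{k+1}-r)\sA}\iota b(q(r))-\sR\iota Jb(q(t_k))\big)dr,\\
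\eta^k&=\int_{t_k}^{t_{k+1}}\big(\sR\iota e^{-(t_{k+1}-r)\Gamma}-e^{(t_{k+1}-r)\sA}\iota\big)\sqrt{2\Gamma}\,dW(r).
\end{align*}
The $\eta^k$ are independent and centred, with $\EE\|\eta^k\|^2\les\delta^3$. The moment bound of Lemma \ref{lem:warm}, together with $\dot q=v$, gives $\EE\|\sigma^k\|^2\les\delta^4M^2$. Also $\|e^0\|\les\delta M$. Solving \eqref{erec} and using \eqref{twist}, we get
\[
\sup_k\EE\|e^k\|^2\les\delta^2M^2 .
\]
It follows that $\EE|h^k|^2\les\delta^4M^2$. Since $\hat Y^k=\sR^{-1}\hat X^{k+1}$, \eqref{abar} gives $\EE(1-\bar\alpha(\hat Y^k))\les\delta^2M^2$. The total variation distance in Lemma \ref{lem:steer} is therefore $\les M^2\delta(1+n\delta)$.

Next, \eqref{erec} can be summed as $e^k=e^0+\sum_{j<k}((\sR\sE-I)e^j+\sigma^j+\eta^j)$. Doob's inequality then gives $\EE\max_{k\le n}\|e^k\|\les M\delta(1+n\delta)$. Finally,
\[
\|\Theta_{\delta/2}\hat X^k-z(t_k)\|\les\|e^k\|+\delta(1+\|q(t_k)\|),
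\]
and $\EE\max_{k\le n}\|q(t_k)\|\les M(1+n\delta)$ because $\dot q=v$. As $x^k=\Theta_{\delta/2}X^k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}]
Run the chain from a point $y$, and put
\[
\omega_k=\omega(x^k),\qquad\omega^*=\sup_{k\ge0}\frac1{k+1}\sum_{j\le k}\omega_j^2,\qquad\mathfrak m(y)=(\EE_y\omega^*)^{3/2}.
\]
When $y\sim\Pi$ the sequence $(\omega_k)$ is stationary. The dominated ergodic theorem \cite[Chapter 1]{Kre} states that, for $p>1$, the supremum of the averages of a stationary sequence has $L^p$ norm at most $p/(p-1)$ times that of one term. With $p=3$ it gives $\np{\mathfrak m}^2\les\int\omega^6d\Pi\les1$. We claim that for all $x,y$,
\begin{equation}\label{nearlip}
|\phi(x)-\phi(y)|\le C\|x-y\|+C\delta\,\mathfrak m(y).
\end{equation}
Given this, the function $\tilde\phi(x)=1\wedge\inf_y\{\phi(y)+C\|x-y\|+C\delta\mathfrak m(y)\}$ is $C$-Lipschitz and satisfies $\phi\le\tilde\phi\le\phi+C\delta\mathfrak m$, as required.

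To prove \eqref{nearlip} we may assume $\|x-y\|\le1$. Let $X^k,Y^k$ be the chain \eqref{XY} associated with $y$. Define $m^0=\Theta_{-\delta/2}x-\Theta_{-\delta/2}y$, and
\[
m^{k+1}=\sR\sE m^k\ \text{ if step $k$ is accepted},\qquad m^{k+1}=S\sE m^k\ \text{ otherwise}.
\]
Then $\|m^k\|\le\|m^0\|\les\|x-y\|$. The processes $\hat X^k=X^k+m^k$ and $\hat Y^k=Y^k+\sE m^k$ are of the form in Lemma \ref{lem:steer}, for the chain associated with $x$, with
\[
a_k=\bar\alpha(Y^k),\qquad h^k=\delta J(b(\hat q^k)-b(q^k)),\qquad|h^k|\les\delta\|m^k\| .
\]

We have $\EE(\omega(Y^k)^2|\cF_k)\les\omega_k^2$. So \eqref{twist} and \eqref{abar} provide constants $c_1,C_1$ with
\[
\EE\big([m^{k+1}]^2\,\big|\,\cF_k\big)\le\exp(-c_1\delta+C_1\delta^2\omega_k^2)\,[m^k]^2 .
\]
Thus $[m^k]^2\exp(c_1\delta k-C_1\delta^2\sum_{j<k}\omega_j^2)$ is a supermartingale. Let $\tau$ be the first $k$ for which $\sum_{j\le k}\omega_j^2>c_1(k+1)/(2C_1\delta)$. Then, using Markov's inequality for the second bound,
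\[
\EE\big(\one_{k\le\tau}\|m^k\|^2\big)\les e^{-c_1\delta k/2}\|m^0\|^2,\qquad\PP(\tau<\infty)\les\delta\,\EE_y\omega^*\le\delta\,\mathfrak m(y).
\]
The first two terms in Lemma \ref{lem:steer} are therefore $\les\delta\mathfrak m(y)+\|m^0\|$.

For the third term, take the geometric mean of the two bounds supplied by \eqref{abar}:
\[
\EE\big(|\bar\alpha(\hat Y^k)-a_k|\,\big|\,\cF_k\big)\les\delta^{3/2}\|m^k\|^{1/2}\omega_k^{3/2}.
\]
Summation by parts gives $\sum_kr^k\omega_k^2\le\omega^*/(1-r)$ for $0<r<1$. By H\"older's inequality, with $c_2=c_1/12$, the third term is
\begin{align*}
&\les\delta^{1/2}\Big(\delta\sum_ke^{3c_2\delta k}\,\EE\big(\one_{k<\tau}\|m^k\|^2\big)\Big)^{1/4}\Big(\delta\sum_ke^{-c_2\delta k}\,\EE\omega_k^2\Big)^{3/4}\\
&\les\big(\|m^0\|\,\delta\,\mathfrak m(y)\big)^{1/2}\le\|m^0\|+\delta\,\mathfrak m(y).
\end{align*}
Since also $|f(\Theta_{\delta/2}\hat X^n)-f(\Theta_{\delta/2}X^n)|\les\|m^0\|$, we obtain \eqref{nearlip}.
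\end{proof}

\section{Examples}\label{sec:ex}

Both examples use the coordinates of Section \ref{sec:red} and apply in any dimension.

\subsection{The order is optimal}
Let $\Psi=0$, $\Gamma=I$, $\delta=1/n$ and $f=\sin q_1$, which is a multiple of a function in $\BL$. There are no rejections, the modes decouple, and each preserves the standard Gaussian. Put
\[
G(a_1,a_2)=e^{(a_1^2+a_2^2-1)/2}\sin(a_1q_1+a_2v_1).
\]
Then $P^nf$ is $G$ evaluated at the first row of the $2\times2$ matrix $(\sR\sE)^n$. Likewise $\cT_1f=G(a_1,a_2)$, where $(a_1,a_2)$ now denotes the first row of $e^{\sA}$; here $a_2=\frac2{\sqrt3}e^{-1/2}\sin\frac{\sqrt3}2>0$.

The symmetric splitting satisfies $\sE^{1/2}\sR\sE^{1/2}=e^{\delta\sA}+\mathcal O(\delta^3)$. Hence $(\sR\sE)^n=\sE^{-1/2}e^{\sA}\sE^{1/2}+\mathcal O(\delta^2)$, whose first row is $(a_1,a_2e^{-\delta/2})+\mathcal O(\delta^2)$. Therefore
\[
\delta^{-1}(P^nf-\cT_1f)\longrightarrow-\tfrac12a_2\,\partial_2G(a_1,a_2),
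\]
and the limit is non-zero for almost every $(q_1,v_1)$. So the order $\delta$ in Theorem \ref{thm:main} cannot be improved. By Fatou's lemma, neither can the order in Theorem \ref{thm:L2}.

The example also explains the choice of metric. For $N=\infty$ and $x_0=0$, the position coordinates of $x^n$ are i.i.d.\ Gaussian, as are those of $z(1)$. The two variances differ when $\delta$ is small. By the law of large numbers the two laws are mutually singular, so there is no convergence in total variation.

\subsection{A target with wells of unbounded depth}
Let $\varrho=1+q_1^2$ and $\Psi(q)=\varrho\,(1+\sin(\pi\log\varrho))$. This function is non-negative with bounded second derivative, so our theorems apply. Up to a constant, the full potential of the first coordinate is $\varrho\,(\frac32+\sin(\pi\log\varrho))$. It equals $\frac52\varrho_k$ at $\varrho_k=e^{2k+1/2}$, and it falls to $\frac e2\varrho_k$ at the more distant point $e\varrho_k$. Hence the drift is not dissipative.

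Consider a function of $q_1$ which rises linearly from $0$ to $1$ over a unit interval at the $k$th barrier. The ratio of its Dirichlet form to its variance is at most $C\exp(-\frac{5-e}2\varrho_k+C\sqrt{\varrho_k})$, which tends to zero. So the target satisfies no Poincar\'e inequality, and hence no logarithmic Sobolev inequality.

\section{Conclusions}\label{sec:conc}

We have shown that SOL-HMC follows the second order Langevin diffusion to first order at all times, in finite or infinite dimensions, under the hypotheses on the target made in \cite{OPPS}. Exact preservation of the target takes the place of the usual assumption of rapid mixing.

The rate is optimal for square integrable initial densities in every dimension, and for deterministic initial conditions in each fixed finite dimension. For a deterministic initial condition and $N=\infty$ our bound exceeds the lower bound by a factor $\log(1/\delta)$. This is the time needed for the law of the diffusion to come within distance $\delta$ of a square integrable density, and we do not know whether the factor can be removed. As in \cite{OPPS}, the limit concerns one integrator step per velocity refreshment.

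\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem:warm}]
Let $y_0$ be bounded and independent of $W$, and put $\mu(t)=e^{t\sA}(x_0-y_0)$. Since $|\mu|\les N^\kappa\|\mu\|$, \eqref{twist} gives a time $t_N\asymp\log(1+N)$ such that $|\mu(t)|\les\|x_0-y_0\|$ for $t\ge t_N$. Let $\theta(t)$ be smooth, equal to $1$ for $t\le t_N$ and to $0$ for $t\ge t_N+1$, with bounded first and second derivatives. Set $m_q=\theta\mu_q$ and $m=(m_q,\dot m_q)$. Then
\[
\dot m=\sA m+\iota r,\qquad r=\ddot\theta\mu_q+2\dot\theta\mu_v+\dot\theta\Gamma\mu_q,\qquad\|m(t)\|\les e^{-ct}\|x_0-y_0\| .
\]
The process $y=z-m$ starts at $y_0$ and solves \eqref{sol} with $dW$ replaced by $dW+h\,dt$, where
\[
h=(2\Gamma)^{-1/2}\big(b(y_q)-b(z_q)-r\big),\qquad\int_0^\infty|h|^2dt\les\|x_0-y_0\|^2 .
\]
By Girsanov's theorem there is a measure $\mathbb Q$ under which $y$ solves \eqref{sol} and $y_0$ has its original law. The relative entropy of $\PP$ with respect to $\mathbb Q$, and also $\log\EE_{\mathbb Q}(d\PP/d\mathbb Q)^2$, are at most $C\operatorname{ess\,sup}\|x_0-y_0\|^2$.

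For (1), take $y_0$ deterministic. Use Pinsker's inequality and the bound on $\sup_t\|m(t)\|$.

For (2), let $y_0$ have law $\Pi$ conditioned on a ball of constant radius and mass at least $1/2$. Under $\mathbb Q$ the law of $y(t)$ is at most $2\Pi$, so $\np{g_t}^2\le2\EE_{\mathbb Q}(d\PP/d\mathbb Q)^2\le e^{CM^2}$. Finally, the Jensen and Cauchy--Schwarz inequalities give
\[
\exp(c\,\EE\|y(t)\|^2)\le\np{g_t}\,\np{e^{c\|x\|^2}}\le e^{CM^2},
\]
which yields the moment bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diss}]
The semigroup preserves $C_b^\infty$. The gradient $\eta=\nabla\cT_tg$ satisfies
\[
\partial_t\eta=\cL\eta+(-\sV\eta_v,\ \eta_q-\Gamma\eta_v),\qquad\sV=I+\nabla^2\Psi .
\]
Put $\theta=t\wedge1$ and $Q_\theta(\eta)=\theta^3|\eta_q|^2-4\theta^2\eta_q\cdot\eta_v+5\theta|\eta_v|^2\ge0$. For $t\ne1$,
\begin{align*}
\frac d{dt}\Big(\beta\np{\cT_tg}^2+\int Q_\theta(\eta)\,d\Pi\Big)\le{}&-2\beta\gamma_-\np{\eta_v}^2-2\gamma_-\sum_j\int Q_\theta(\partial_{v_j}\eta)\,d\Pi\\
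&+(3\dot\theta-4)\theta^2\np{\eta_q}^2+C\theta\np{\eta_q}\np{\eta_v}+C\np{\eta_v}^2 .
\end{align*}
For a large constant $\beta$ the right side is non-positive, and for $t>1$ it is at most $-c\,\cD(\cT_tg)^2$. The functional equals $\beta\np g^2$ at $t=0$, so the first bound in \eqref{dissT} follows. The second follows from the first, because $\np{\cL\cT_tg}=\np{\cT_t\cL g}$ is non-increasing and is $\les\cD(\cT_tg)$ by Lemma \ref{lem:ibp}.

The standard Gaussian conditioned on a convex set satisfies the Poincar\'e inequality with constant one \cite{BL}. Apply this on $\{\|q\|\le r\}$, with $r\ge1$, where $0\le\Psi\les r^2$. For $|u|\le1$ we obtain
\[
\operatorname{Var}_\Pi(u)\le e^{Cr^2}\np{\nabla u}^2+Ce^{-cr^2}.
\]
By approximation we may take $f$ smooth in \eqref{poly}. For $t\ge2$, \eqref{dissT} provides $t'\in[1,t]$ with $\np{\nabla\cT_{t'}f}^2\les1/t$. The variance is non-increasing in time, so $\operatorname{Var}_\Pi(\cT_tf)\les e^{Cr^2}/t+e^{-cr^2}$. For large $t$, choose $r^2=(\log t)/(2C)$.
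\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
Gaussian integration by parts gives
\[
\np{v_j\phi}^2=\np\phi^2+2(v_j\phi,\partial_{v_j}\phi)_\Pi,\qquad\text{so}\qquad\np{v_j\phi}^2\le2\np\phi^2+4\np{\partial_{v_j}\phi}^2.
\]
Multiply by $\Lambda_j^2$ and sum. This gives $\np{\rho\phi}\les\np\phi+\np{\nabla_v\phi}$, for scalar or vector $\phi$. Since $|\nabla\rho|\les1$, a second application gives $\np{\rho^2\phi}\les\np\phi+\np{\nabla_v\phi}+\np{\nabla_v^2\phi}$. The function $u^o$ has mean zero in $v$, so the Gaussian Poincar\'e inequality gives $\np{u^o}\le\np{\nabla_vu}$. The weighted bounds follow.

For a smooth vector field $F$, two integrations by parts give
\[
\np{\nabla_q^*F}^2=\int\Big(\sum_{i,j}\partial_{q_i}F_j\,\partial_{q_j}F_i+F\cdot(I+\nabla^2\Psi)F\Big)d\Pi\les\np{\nabla_qF}^2+\np F^2,
\]
and similarly for $\nabla_v^*$. Apply these bounds to $\nabla_q^*\nabla_vu$, $\nabla_v^*\nabla_qu$ and $\nabla_v^*\Gamma\nabla_vu$.
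\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
By \eqref{basic} we have $\delta\|b(q)\|\les\omega$, which gives the first claim. Use the notation of \eqref{Delta}, and write $b=b(q)$ and $b_*=b(q_*)$. Then
\begin{equation}\label{sizes}
\|w\|+\|w_*\|+\delta\|b\|_*+\delta\|b_*\|_*\les\omega,\qquad\|q_*-q\|+\|b_*-b\|_*\les\delta\omega .
\end{equation}
The rotation satisfies $q_*-q=\tan(t/2)(w+w_*)$, and Taylor's theorem gives
\[
\Psi(q_*)-\Psi(q)=\tfrac12(b+b_*)\cdot(q_*-q)+\mathcal O(\|q_*-q\|^2).
\]
Hence
\begin{align*}
\Delta_t={}&\tfrac12\big(\tan\tfrac t2-\tfrac t2\big)(b+b_*)\cdot(w+w_*)-\tfrac t4(b_*-b)\cdot(w_*-w)\\
&+\tfrac{t^2}8(b_*-b)\cdot(b_*+b)+\mathcal O(\|q_*-q\|^2).
\end{align*}
By \eqref{sizes}, each term is $\les\delta^2\omega^2$.

Next take $t=\delta$ and differentiate \eqref{Delta} with respect to $(q,w)$, in a direction $(\eta,\eta')$ of unit $\|\cdot\|$ norm. With $(\eta_*,\eta_*')=\sR(\eta,\eta')$, the derivative is
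\begin{align*}
&(b_*-b)\cdot\big(\eta_*-\tfrac\delta2\eta_*'\big)+\big(\tan\tfrac\delta2-\tfrac\delta2\big)\,b\cdot(\eta'+\eta_*')\\
&\quad-\tfrac\delta2\,\nabla^2\Psi(q)\eta\cdot\big(w+\tfrac\delta2b\big)-\tfrac\delta2\,\nabla^2\Psi(q_*)\eta_*\cdot\big(w_*-\tfrac\delta2b_*\big).
\end{align*}
By \eqref{basic} and \eqref{sizes}, each term is $\les\delta\omega$. Since $\Theta_{\delta/2}$ is uniformly Lipschitz for $\|\cdot\|$, the second bound in \eqref{steps} follows.

Finally, fix $x$ and differentiate $\chi_tx=(q_*,w_*-\frac t2b_*)$ in $t$, recalling that $w=v-\frac t2b$. We find $\partial_tq_*=w_*-\frac12b\sin t$ and
\[
\partial_t\chi_tx-X_H(\chi_tx)=\tfrac12\Big(tb_*-b\sin t,\ \ b_*-b\cos t-t\,\nabla^2\Psi(q_*)\,\partial_tq_*\Big).
\]
By \eqref{basic} and \eqref{sizes}, this has Euclidean norm $\les\delta\omega$.
\end{proof}

\end{document}
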